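# A short proof of well-posedness and continuous dependence for viscoelasticity with growing cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianci and Dal Maso proved that the Maxwell system of viscoelasticity in a domain with a prescribed growing crack has a unique solution, which depends continuously on the crack and on the data. Their proof rests on earlier existence, uniqueness and continuous dependence theorems for cracked domains. We prove both of their main theorems without using any such result. The proof consists of one energy identity, one application of the Hahn–Banach theorem and one Neumann series. It also gives convergence uniformly in time.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set, $\partial_D\Omega$ a Borel subset of $\partial\Omega$, and $T>0$. Put
$$H=L^2(\Omega;\mathbb R^d),\qquad \underline H=L^2(\Omega;\mathbb R^{d\times d}),\qquad \tilde H=L^2(\Omega;\mathbb R^{d\times d}_{\rm sym}).$$
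In all three spaces we write $(\cdot,\cdot)$ and $\|\cdot\|$. The symmetric part of $Du$ is $Eu$. We make four assumptions.

**(A1)** The tensors $\mathbb C,\mathbb V\in C^1(\overline\Omega;\mathcal L(\mathbb R^{d\times d}_{\rm sym}))$ are symmetric and bounded below by $\alpha_0>0$. They act on a general matrix through its symmetric part. We put $\mathbb A=\mathbb C+\mathbb V$.

**(A2)** $\Gamma$ is a complete $(d-1)$-dimensional $C^2$ manifold with boundary, $\Omega\cap\partial\Gamma=\emptyset$, and $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$. Each point of $\Gamma\cap\partial\Omega$ has a neighbourhood that meets $\Omega\setminus\Gamma$ in two disjoint Lipschitz open sets. The cracks $\Gamma_t\subset\Gamma\cap\overline\Omega$ are closed and nondecreasing in $t\in[0,T]$.

By compactness, $\Omega\setminus\Gamma$ is a finite union of Lipschitz open sets. Applying the classical theorems to each piece, we get a continuous trace on $\partial\Omega$ for $V=H^1(\Omega\setminus\Gamma;\mathbb R^d)$, and Korn's inequality
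$$\|Du\|^2\le K(\|u\|^2+\|Eu\|^2),\qquad u\in V.\tag{1}$$

**(A3)** There is $\Phi\in C^2([0,T]\times\overline\Omega;\overline\Omega)$ with $\Phi_0=\mathrm{id}$ and $K|\dot\Phi|^2\le\alpha_0$. Each $\Phi_t=\Phi(t,\cdot)$ is a diffeomorphism of $\overline\Omega$ that is the identity near $\partial\Omega$, maps $\Gamma\cap\overline\Omega$ onto itself, and maps $\Gamma_0$ onto $\Gamma_t$.

Let $V_t=H^1(\Omega\setminus\Gamma_t;\mathbb R^d)$, and let $V_t^D$ consist of its elements with zero trace on $\partial_D\Omega$. These are closed subspaces of $V$, nondecreasing in $t$. Let $\mathcal V$ be the space of $u\in L^2(0,T;V)\cap H^1(0,T;H)$ with $u(t)\in V_t$ for a.e. $t$. Define $\mathcal V^D$ in the same way with $V_t^D$.

**(A4)** $f\in L^2(0,T;H)$, $F\in H^1(0,T;\tilde H)$, $u_D\in H^2(0,T;H)\cap H^1(0,T;V_0)$, $u^0\in u_D(0)+V_0^D$, and $u^1\in H$.

Set
$$b(u,\varphi)=\int_0^T\big[(\mathbb AEu,E\varphi)-(\dot u,\dot\varphi)\big]\,dt.$$
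A *solution* is a function $u\in u_D+\mathcal V^D$ such that $u(0)=u^0$ in $H$, $\dot u(0)=u^1$ in $(V_0^D)^*$, and
$$b(u,\varphi)=\int_0^T\Big[(f,\varphi)+\Big(F+\int_0^te^{s-t}\,\mathbb VEu(s)\,ds,\;E\varphi\Big)\Big]dt\tag{2}$$
for all $\varphi\in\mathcal V^D$ with $\varphi(0)=\varphi(T)=0$. Equation (2) gives $\dot u\in H^1(0,T;(V_0^D)^*)$, so $\dot u(0)$ is defined.

For continuous dependence, consider a sequence of such problems, marked by a superscript $n$. They have the same $\Omega,\partial_D\Omega,T$ and satisfy (A1)–(A4) and (1) with $\alpha_0,K$ independent of $n$. We assume:

**(B1)** $\mathbb C^n\to\mathbb C$ and $\mathbb V^n\to\mathbb V$ in $C^1$, and $\Phi^n\to\Phi$ in $C^2$. There are $C^1$ diffeomorphisms $\Theta^n$ of $\overline\Omega$, converging to the identity in $C^1$, that map $\Gamma\cap\overline\Omega$, $\Gamma_0$, $\partial_D\Omega$ onto $\Gamma^n\cap\overline\Omega$, $\Gamma^n_0$, $\partial_D\Omega$ respectively.

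**(B2)** $f^n\to f$ in $L^2(0,T;H)$, $F^n\to F$ in $H^1(0,T;\tilde H)$, $u_D^n\to u_D$ in $H^2(0,T;H)$, $Du_D^n\to Du_D$ in $H^1(0,T;\underline H)$, and $(u^{0,n},Du^{0,n},u^{1,n})\to(u^0,Du^0,u^1)$ in $L^2$.

Gradients are taken off the crack path and regarded as functions defined a.e. in $\Omega$. We write
$$[u]=(u,Du,\dot u),\qquad \mathbf H=H\times\underline H\times H,\qquad X=C([0,T];\mathbf H).$$

**Theorem.**

1. *Under (A1)–(A4) there is exactly one solution $u$, and $u\in C([0,T];V)\cap C^1([0,T];H)$.*
2. *Under (B1)–(B2), $[u^n]\to[u]$ in $X$. In particular, $[u^n](t)\to[u](t)$ in $\mathbf H$ for every $t$, and $[u^n](t)$ is bounded uniformly in $n$ and $t$.*

This contains both main results of Cianci and Dal Maso [4, Theorems 2.7 and 4.1]. Indeed, their hypotheses imply ours. They take $\Phi,\Phi^n,\Theta^n$ and their inverses of class $C^{2,1}$, and they require $\Theta^n\to\mathrm{id}$ in $C^2$. Their speed bound is
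$$K|\dot\Phi|^2<\alpha_0\,\frac{\min\det D\Phi_t^{-1}}{\max\det D\Phi_t^{-1}},$$
and the ratio lies in $(0,1]$. Their conclusions are weak continuity in time and bounded convergence at each fixed time.

### Previous work

To my knowledge, the proof in [4] is the only earlier one in this generality. It imports three results:

- existence, from Sapio [10];
- uniqueness and an energy inequality for the system without memory, from Dal Maso and Toader [6];
- continuous dependence for that system, from Caponi's thesis [2], which extends Dal Maso–Lucardesi [5] and Caponi [1].

It then makes a further change of variables with a new coercivity estimate, applies a contraction argument for small times, and restarts the problem on successive intervals. Cianci [3] uses the same reduction for planar cracks under an explicit speed bound, and also obtains strong continuity in time in that setting.

### What is new

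The contribution is the proof, which replaces both the imported theorems and the reduction.

- **Energy identity.** We pair a weak solution with its own time translate (Lemma 1). This one computation gives uniqueness, continuity and the energy identity at every time. It needs no regularization of the kind used in [9, Ch. 3, §8] and [11].
- **Existence.** Since the cracks grow, the time primitive of a test function is still admissible. Hahn–Banach then gives existence and the $L^\infty$ estimate together (Lemma 4). No approximate solutions are built, in contrast with the time discretizations of [6, 7].
- **Memory.** One series on the whole of $[0,T]$ proves both parts of the theorem (Section 4).

Several ideas are borrowed. Passing to a fixed domain, and using an energy identity there to prove strong convergence, comes from [1, 5]. Treating the memory as a load, and approximating $F$ by fields supported away from the crack, comes from [4]. The duality argument is that of Lions [8, Ch. III]. Lemma 1 is suggested by the classical fact that the energy of an autonomous linear Hamiltonian system is, up to a factor, the symplectic product of a solution with its time derivative.

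Apart from (1), we use only textbook facts about Sobolev spaces and weak convergence, the Hahn–Banach theorem and Gronwall's lemma.

## 2. An energy identity

In this section $W\subset H\subset W^*$ are separable Hilbert spaces with dense continuous inclusions. Put $Z=W\times H$ and $\mathcal W=L^2(0,T;W)\cap H^1(0,T;H)$.

Let $A(t):W\to W^*$, $B(t):W\to H$ and $M(t):H\to H$ be bounded operators, of class $C^1$ on $[0,T]$ in operator norm. Assume that $A$ and $M$ are symmetric and that, for some $c,\lambda>0$,
$$\langle Av,v\rangle+\lambda\|v\|^2\ge c\|v\|_W^2,\qquad (Mv',v')\ge c\|v'\|^2\qquad\text{for }(v,v')\in Z.\tag{3}$$
Define three symmetric bilinear forms in $(v,v'),(w,w')\in Z$:
$$\begin{aligned}
q_t&=\langle Av,w\rangle+(Bv,w')+(v',Bw)-(Mv',w'),\\
e_t&=\langle Av,w\rangle+(Mv',w')+\lambda(v,w),\\
r_t&=\dot q_t+\lambda(v,w')+\lambda(v',w).
\end{aligned}$$
We abbreviate $e_t(U,U)$ to $e_t(U)$, and similarly for the other forms. By (3), $e_t(U)\ge c\|U\|_Z^2$.

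Given $g\in L^2(0,T;H)$, consider the following equation for $v\in\mathcal W$, where $U=(v,\dot v)$:
$$\int_0^Tq_t\big(U,(w,\dot w)\big)\,dt=\int_0^T(g,w)\,dt\qquad\text{for all }w\in\mathcal W\text{ vanishing near }0\text{ and }T.\tag{4}$$

**Lemma 1.** *If $v$ solves (4), then $U\in C([0,T];Z)$ and, for every $t$,*
$$e_t(U(t))=e_0(U(0))+\int_0^t\big[r_s(U)+2(g,\dot v)\big]\,ds.\tag{5}$$
*Consequently, by Gronwall's lemma,*
$$\max_t\|U(t)\|_Z\le C\big(\|U(0)\|_Z+\|g\|_{L^2(0,T;H)}\big),\tag{6}$$
*with $C$ depending on the operators only through $c$, $\lambda$ and their $C^1$ norms.*

*Proof.* Put $p=M\dot v-Bv$ and $\sigma=Av+B^*\dot v$, so that $q_t(U,(w,w'))=\langle\sigma,w\rangle-(p,w')$. Testing (4) with $w$ times a cutoff in time gives
$$\frac d{dt}(p,w)=(g,w)-q_t\big(U,(w,\dot w)\big)\tag{7}$$
in distributions, on any subinterval where $w$ is of class $\mathcal W$. Constant $w$ gives $\dot p=g-\sigma$, so $p\in H^1(0,T;W^*)$. Put
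$$\mathcal E=(p,\dot v)+\langle\sigma,v\rangle=(M\dot v,\dot v)+\langle Av,v\rangle,\qquad \gamma=\dot q_t(U)+2(g,\dot v)\in L^1(0,T),$$
and, for $t,t+h\in[0,T]$,
$$\mathcal E^h(t)=\frac1h\int_t^{t+h}\big[(p(t),\dot v(s))+\langle\sigma(s),v(t)\rangle\big]\,ds.\tag{8}$$

Let a subscript $h$ denote translation, as in $v_h=v(\cdot+h)$. Since $\sigma=g-\dot p$,
$$h\,\mathcal E^h=(p,v_h)-(p_h,v)+\Big(\int_t^{t+h}g,\;v\Big).$$
Differentiate the first term by (7) with $w=v_h$, and the second by (7) at time $t+h$ with $w=v_{-h}$. By the symmetry of $q$,
$$\frac d{dt}\mathcal E^h=\frac{q_{t+h}-q_t}{h}(U,U_h)+\Big(g,\frac{v_h-v}h\Big)+\Big(\frac1h\int_t^{t+h}g,\;\dot v\Big).$$
Fix an interval $[t_1,t_2]\subsetneq[0,T]$. Let $h\downarrow0$ if $t_2<T$, and $h\uparrow0$ otherwise. Translates and averages converge in $L^2$, so
$$\mathcal E^h\to\mathcal E\quad\text{and}\quad\frac d{dt}\mathcal E^h\to\gamma\qquad\text{in }L^1(t_1,t_2).\tag{9}$$

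Hence $\dot{\mathcal E}=\gamma$ in distributions on $(0,T)$, and $\mathcal E$ is essentially bounded. By (3) and $v\in C([0,T];H)$, we get $U\in L^\infty(0,T;Z)$. The pair $(v,p)$ is thus essentially bounded in $Z$ and continuous in $H\times W^*$, so it is weakly continuous in $Z$ on $[0,T]$. We take the weakly continuous representatives $\dot v=M^{-1}(p+Bv)$ and $\sigma=Av+B^*\dot v$.

The integrand in (8) is now continuous in $s$, so $\mathcal E^h(t)\to\mathcal E(t)$ for *every* $t$. Also, $\mathcal E^h$ is continuous, because it pairs the weakly continuous functions $p$ and $v$ with norm continuous averages. Therefore (9) gives
$$\mathcal E(t_2)-\mathcal E(t_1)=\lim_h\big(\mathcal E^h(t_2)-\mathcal E^h(t_1)\big)=\int_{t_1}^{t_2}\gamma\,dt.$$
By additivity this also holds on $[0,T]$. Since $e_t(U)=\mathcal E+\lambda\|v\|^2$, we obtain (5).

Finally, $s\mapsto e_s(U(s))$ is continuous by (5), and $U$ is weakly continuous. Expanding the square gives $e_t(U(s)-U(t))\to0$ as $s\to t$. So $U$ is continuous. ∎

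**Lemma 2.** *Let $v$ solve (4), and let $v^n$ solve (4) with $A^n,B^n,M^n,g^n$, where $A^n,M^n$ are symmetric. Suppose that $(A^n,B^n,M^n)\to(A,B,M)$ in $C^1$, $g^n\to g$ in $L^2(0,T;H)$, and $U^n(0)\to U(0)$ in $Z$. Then $U^n\to U$ in $C([0,T];Z)$.*

*Proof.* For large $n$, (3) holds with $c/2$ in place of $c$. By (6), $U^n$ is bounded in $C([0,T];Z)$, and hence $(v^n,p^n)$ is bounded in $H^1(0,T;H\times W^*)$. Any weak limit point solves (4) and has the same initial value as $(v,p)$. By (6) it equals $(v,p)$, so the whole sequence converges weakly.

If $t_n\to t$, it follows that $(v^n,p^n)(t_n)\rightharpoonup(v,p)(t)$ in $H\times W^*$, and then in $Z$ by boundedness. Thus $\Delta^n=U^n-U$ satisfies $\Delta^n(t_n)\rightharpoonup0$ in $Z$. By the continuity of $U$ and dominated convergence,
$$\max_t|e_t(\Delta^n(t),U(t))|+\int_0^T\Big[|r_s(\Delta^n,U)|+|(g^n,\dot v^n)-(g,\dot v)|\Big]ds\to0.$$
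In (5) for $U^n$, replacing $e^n,r^n$ by $e,r$ makes an error that tends to zero uniformly. Subtract (5) for $U$ and expand $U^n=U+\Delta^n$. This gives
$$e_t(\Delta^n(t))=\int_0^tr_s(\Delta^n)\,ds+o(1)\qquad\text{uniformly in }t.$$
Gronwall's lemma concludes the proof. ∎

## 3. The problem without memory

For $\delta=(u^1,f,F)$ in $\mathcal D=H\times L^2(0,T;H)\times H^1(0,T;\tilde H)$, put
$$|\delta|_\tau=\|u^1\|+\|F(0)\|+\|f\|_{L^2(0,\tau;H)}+\|\dot F\|_{L^2(0,\tau;\tilde H)}.$$
We give $\mathcal D$ the norm $|\cdot|_T$. Let **(E)** be the problem of Section 1 with data $\delta$, with $u^0=0$ and $u_D=0$, and with the memory integral deleted from (2). Define $(\mathrm E^n)$ in the same way. Everything proved for (E) also applies to each $(\mathrm E^n)$.

**Lemma 3.** *Problem (E) has at most one solution. If $u$ solves (E) with data $(u^1,f,0)$, then $[u]\in X$. If, in addition, (B1) holds and $u^n$ solves $(\mathrm E^n)$ with the same data, then $[u^n]\to[u]$ in $X$.*

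*Proof.* The difference of two solutions has zero data, so we may assume $F=0$ throughout. Put
$$W=V_0^D,\qquad P=(D\Phi)^{-1},\qquad \beta=P\dot\Phi,\qquad J=|\det D\Phi|,\qquad v(t)=u(t)\circ\Phi_t.$$
The chain rule in $H^1((0,T)\times(\Omega\setminus\Gamma))$ and (A3) show that $u\mapsto v$ maps $\mathcal V^D$ onto $\mathcal W$, and that
$$[u](t)=\big(v,\;Dv\,P,\;\dot v-Dv\,\beta\big)(t)\circ\Phi_t^{-1}.\tag{10}$$
Changing variables in $b$, we find that $v$ solves (4) with $g(t)=J\,f(t)\circ\Phi_t$ and
$$Mv'=Jv',\qquad Bv=J\,Dv\,\beta,$$
$$\langle Av,w\rangle=\int_\Omega\big[\mathbb A(\Phi_t)(Dv\,P):(Dw\,P)-(Dv\,\beta)\cdot(Dw\,\beta)\big]J\,dy.$$
The coefficients and their time derivatives are continuous on $[0,T]\times\overline\Omega$, so these operators are $C^1$ in $t$.

For $w\in W$ and $\tilde w=w\circ\Phi_t^{-1}$, (A1), (A3) and (1) give
$$\langle Aw,w\rangle\ge2\alpha_0\|E\tilde w\|^2-\frac{\alpha_0}K\|D\tilde w\|^2\ge\frac{\alpha_0}K\|D\tilde w\|^2-2\alpha_0\|\tilde w\|^2.$$
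Since $D\Phi$ and $P$ are bounded, (3) holds and Lemma 1 applies.

To return to $u$, we use the following fact.

> $(*)$ Let $\psi_n,\psi$ be diffeomorphisms of $\overline\Omega$ with Jacobians uniformly bounded away from zero. If $\psi_n\to\psi$ uniformly and $h_n\to h$ in $L^2$, then $h_n\circ\psi_n\to h\circ\psi$ in $L^2$.

This is clear when $h_n=h$ is continuous on $\overline\Omega$. The general case follows by density, because the composition operators are uniformly bounded on $L^2$.

Lemma 1, (10) and $(*)$ give $[u]\in X$. Since $W$ is dense in $H$, the condition $\dot u(0)=u^1$ then holds in $H$, and $U(0)=(0,u^1)$. Uniqueness follows from (6).

For $u^n$, make the same change of variables with $\phi^n_t=\Phi_t^n\circ\Theta^n$ in place of $\Phi_t$. This map sends $\Omega\setminus\Gamma$ onto $\Omega\setminus\Gamma^n$ and $\Gamma_0$ onto $\Gamma_t^n$, and it preserves $\partial_D\Omega$. So $v^n(t)=u^n(t)\circ\phi^n_t$ solves an equation (4) in the *same* space $W$, with $U^n(0)=(0,u^1\circ\Theta^n)$.

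The coefficients and their time derivatives involve only $\mathbb A^n$, $D\mathbb A^n$ and $\phi^n,\dot\phi^n,\ddot\phi^n,D\phi^n,D\dot\phi^n$. By (B1) they converge uniformly, so the operators converge in $C^1$. By $(*)$ and dominated convergence, $U^n(0)\to U(0)$ and $g^n\to g$. Lemma 2 gives $U^n\to U$ uniformly.

If $t_n\to t$, then $\phi^n_{t_n}\to\Phi_t$ uniformly, and so do the inverses. Hence (10) and $(*)$ give $[u^n](t_n)\to[u](t)$. This proves convergence in $X$. ∎

**Lemma 4.** *For every $\delta\in\mathcal D$, problem (E) has a solution $u$. For $0<\tau\le T$,*
$$\|[u]\|_{L^\infty(0,\tau;\mathbf H)}\le C_0|\delta|_\tau,\qquad C_0=C_0(\alpha_0,K,T).\tag{11}$$

*Proof.* Fix an interval $I\subset(0,T)$ and put
$$m=1+|I|^{-1}\mathbf 1_I,\qquad \rho(t)=1+\int_t^Tm\,ds.$$
Then $\int_0^Tm\,dt=T+1$ and $1\le\rho\le T+2$. By (1), $Y=\{u\in\mathcal V^D:u(0)=0\}$ is a Hilbert space with the norm
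$$\|u\|_Y^2=\int_0^Tm\,\big[\|\dot u\|^2+(\mathbb AEu,Eu)\big]\,dt.$$
For $\varphi\in\mathcal V^D$ with $\varphi(T)=0$, set
$$\ell(\varphi)=(u^1,\varphi(0))+\int_0^T\big[(f,\varphi)+(F,E\varphi)\big]dt,\qquad w(t)=\int_0^t\frac{\varphi(s)}{\rho(s)}\,ds.$$
Because the closed spaces $V_t^D$ are nondecreasing, $w\in Y$. Also $w\in H^1(0,T;V)\cap H^2(0,T;H)$. Substitute $\varphi=\rho\dot w$ and integrate by parts in time:
$$2b(w,\varphi)=\|w\|_Y^2+\rho(0)\|\dot w(0)\|^2+(\mathbb AEw(T),Ew(T))=:N^2,$$
$$\ell(\varphi)=\rho(0)(u^1,\dot w(0))+(F(T),Ew(T))+\int_0^T\big[\rho\,(f,\dot w)+(mF-\rho\dot F,Ew)\big]dt.$$
The first identity gives $N\le2\|b(\cdot,\varphi)\|_{Y^*}$. The second and the Cauchy–Schwarz inequality give $|\ell(\varphi)|\le C|\delta|_TN$, with $C=C(\alpha_0,T)$ independent of $I$.

Thus $b(\cdot,\varphi)\mapsto\ell(\varphi)$ is a well-defined linear functional on a subspace of $Y^*$, of norm at most $2C|\delta|_T$. By Hahn–Banach there is $u\in Y^{**}=Y$ such that
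$$b(u,\varphi)=\ell(\varphi)\ \text{ for all such }\varphi,\qquad \|u\|_Y\le2C|\delta|_T.$$
Taking $\varphi=\theta(t)\psi$ with $\psi\in V_0^D$, $\theta(0)=1$ and $\theta(T)=0$ shows that $\dot u(0)=u^1$. So $u$ solves (E).

By Lemma 3, $u$ does not depend on $I$. Hence the mean of $\|\dot u\|^2+(\mathbb AEu,Eu)$ over *every* interval is at most $4C^2|\delta|_T^2$, and the same bound holds a.e. Together with $u(t)=\int_0^t\dot u\,ds$ and (1), this gives (11) for $\tau=T$. For $\tau<T$, the restriction of $u$ solves (E) on $(0,\tau)$, where the same argument applies with the same constants. ∎

We can now define linear operators $S\delta=[u]$ for (E), and likewise $S^n$ for $(\mathrm E^n)$. By (11), they all have norm at most $C_0$ from $\mathcal D$ to $L^\infty(0,T;\mathbf H)$.

**Lemma 5.** *$S$ maps $\mathcal D$ into $X$. Under (B1), $S^n\delta\to S\delta$ in $X$ for every $\delta\in\mathcal D$.*

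*Proof.* By the uniform bound, it suffices to prove both claims on a dense set of data. The space $\tilde H$ has an orthonormal basis of fields $F_j\in C_c^\infty(\Omega\setminus\Gamma;\mathbb R^{d\times d}_{\rm sym})$. We may therefore assume that $F$ is a finite sum $\sum_j\theta_j(t)F_j$ with $\theta_j\in H^1(0,T)$.

Then $(F,E\varphi)=-(\operatorname{div}F,\varphi)$ for $\varphi\in V$, so
$$S(u^1,f,F)=S(u^1,f-\operatorname{div}F,0).$$
The same holds for $S^n$ when $n$ is large, because $\Gamma^n\cap\overline\Omega=\Theta^n(\Gamma\cap\overline\Omega)$ then misses the supports of these finitely many $F_j$. Both claims now follow from Lemma 3. ∎

## 4. Proof of the theorem

For $\xi=(\xi_1,\xi_2,\xi_3)\in L^2(0,T;\mathbf H)$, define
$$R\xi=(0,0,G)\in\mathcal D,\qquad G(t)=\int_0^te^{s-t}\,\mathbb V\xi_2(s)\,ds.$$
Since $G(0)=0$ and $\dot G=\mathbb V\xi_2-G$, Young's convolution inequality gives
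$$|R\xi|_\tau\le2\|\mathbb V\|_\infty\|\xi\|_{L^2(0,\tau;\mathbf H)}.\tag{12}$$
By (11), $\|(SR\xi)(\tau)\|_{\mathbf H}^2\le\kappa\int_0^\tau\|\xi\|_{\mathbf H}^2\,ds$ with $\kappa=4C_0^2\|\mathbb V\|_\infty^2$. Iterating,
$$\|(SR)^k\|_{\mathcal L(X)}^2\le\frac{(\kappa T)^k}{k!}.\tag{13}$$

To remove the boundary and initial displacements, put
$$z(t)=u^0+u_D(t)-u_D(0),\qquad \delta=\big(u^1-\dot u_D(0),\;f-\ddot u_D,\;F-\mathbb AEz\big).$$
By (A4), $z\in u_D+\mathcal V^D$, $[z]\in X$ and $\delta\in\mathcal D$. A function $u\in\mathcal V$ is a solution exactly when $u-z$ solves (E) with data $\delta+R[u]$. Solutions therefore correspond, through $\xi=[u]$, to the functions $\xi\in L^2(0,T;\mathbf H)$ satisfying
$$\xi=[z]+S\delta+SR\xi.$$
Any such $\xi$ lies in $X$ by Lemma 5. By (13), this equation has exactly one solution in $X$, namely
$$[u]=\sum_{k=0}^\infty(SR)^k\big([z]+S\delta\big).\tag{14}$$
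This proves part 1.

For part 2, write (14) for $u^n$. By (B1) and (B2), $[z^n]\to[z]$ in $X$ and $\delta^n\to\delta$ in $\mathcal D$. By (12) applied to $\mathbb V^n-\mathbb V$, we have $R^n\to R$ in norm. The operators $S^n$ are uniformly bounded and converge strongly to $S$ by Lemma 5. Hence each term of the series for $[u^n]$ converges in $X$ to the corresponding term of (14). Estimate (13) holds with one $\kappa$ for all $n$, which gives a summable bound on the terms, independent of $n$. Therefore $[u^n]\to[u]$ in $X$. ∎
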